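\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Problem}{Problem}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Sph{\mathbb{S}^{d-1}}
\def\Prob{\mathbb{P}}
\def\X{\mathcal{X}}
\def\G{\mathcal{G}}
\def\B{\mathcal{B}}
\def\M{\mathcal{M}}
\def\calH{\mathcal{H}}
\def\Lip{\operatorname{Lip}}
\def\Re{\operatorname{Re}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\eps{\varepsilon}

\begin{document}

\title{Super-resolution beyond the Born approximation via multiple scattering in a random background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a potential in $\R^d$ from its scattering amplitude at one energy, in the presence of a known background. For almost every realization of an arbitrarily weak smooth Gaussian background, we prove global Lipschitz stability for $n$ unknown parameters with constant $\exp(n^{1/(2d-2)+o(1)})$. No background gives a smaller exponent. In the Born approximation, and at every analytic background, the exponent is at least $1/d$. Thus, for $d\geq3$, multiple scattering improves the resolution at noise level $\delta$ from at most $\log\delta^{-1}$ to $(\log\delta^{-1})^{2-2/d-o(1)}$. We also obtain H\"older stability in Gevrey classes of order $\sigma<2-2/d$ and show that this threshold is sharp.
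\end{abstract}

\section{Introduction}\label{S:intro}

We consider the Schr\"odinger equation at a fixed energy,
\begin{equation}\label{eq:S}
\Delta\psi+k^2\psi=V\psi\quad\text{in }\R^d,\qquad d\geq2,\quad k>0.
\end{equation}
By a \emph{potential} we mean a real bounded function supported in a fixed ball $B=\{|x|<r_0\}$ containing $[-\pi,\pi]^d$. For $\theta\in\Sph$, let $\psi_V(\cdot,\theta)$ be the solution of \eqref{eq:S} for which $\psi_V-e^{ik\theta x}$ is outgoing. Up to a constant factor, the scattering amplitude in the direction $-\theta'$ is
\begin{equation}\label{def:A}
A[V](\theta,\theta'):=\int_B e^{ik\theta'x}\,V(x)\,\psi_V(x,\theta)\,dx .
\end{equation}
Amplitudes are measured in the norm $\|\cdot\|$ of $L^2(\Sph\times\Sph)$. Let $Q:=[0,1]^d$.

\begin{Problem}\label{Problem}
A background potential $w$ is given. Find a potential $v$ supported in $Q$ from $A[w+v]$, known with error $\delta$.
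\end{Problem}

For $w=0$, the Born approximation replaces $A[v]$ by the Fourier transform of $v$ at the point $k(\theta+\theta')$. Problem~\ref{Problem} then becomes the reconstruction from the Fourier transform on the ball of radius $2k$. Isaev and Novikov \cite{IN2022} solved this linear problem by means of prolate spheroidal wave functions. Their regularized formula keeps about $\log\delta^{-1}/\log\log\delta^{-1}$ of these functions in each direction. So it passes the diffraction limit, but only logarithmically. For the nonlinear problem, the stability estimates of \cite{Stefanov,HH,IN2013} are logarithmic as well.

It has long been discussed in physics whether multiple scattering, which the Born approximation neglects, gives access to finer details; see \cite{CC,Simonetti,BCS}. One reason to expect this is that the Born amplitude depends only on the $d$ variables $\theta+\theta'$, whereas $A[V]$ depends on $2d-2$ variables. In the present work we prove that, for a generic known background, all these variables carry usable information about $v$.

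We fix $\lambda>0$, a real cutoff $\chi\in C_c^\infty((-\pi,\pi)^d)$ equal to $1$ on $Q$, and a potential $w_0$ that is real-analytic near $Q$. The main case is $w_0=0$ with $\lambda$ small. Let
\begin{equation}\label{def:w}
w:=w_0+\lambda\chi W,\qquad W(x):=\sum_{p\in\Z^d}e^{-\omega(|p|)}\big(\gamma_p\cos px+\gamma_p'\sin px\big),
\end{equation}
where $\gamma_p,\gamma'_p$ are independent standard Gaussian variables and
\[
\omega(t):=\exp\big((\log\log(t+3))^2\big).
\]
The field $W$ is stationary and almost surely of class $C^\infty$, but its spectrum decays more slowly than that of any Gevrey function.

For integers $n,m\geq1$, let $\X_{n,m}$ be the set of real linear combinations of at most $n$ functions of the form
\begin{equation}\label{def:atoms}
x^\alpha\,\mathbf 1_I(x),\qquad |\alpha|\leq m,\qquad I=\prod_{j=1}^d\Big[\frac{a_j}m,\frac{b_j}m\Big),\qquad a_j,b_j\in\Z,\quad 0\leq a_j<b_j\leq m .
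\end{equation}
Examples are images with $n=m^d$ voxels, polynomials on $Q$, and images with $n$ non-zero voxels at unknown positions.

\begin{Theorem}\label{T:main}
Let $w$ be defined by \eqref{def:w}. Almost surely, for any $N,\kappa>0$ there is $C=C(w,d,k,N,\kappa)$ such that
\begin{equation}\label{eq:main}
\|v_1-v_2\|_{\infty}\leq C\exp\big(n^{\frac1{2d-2}+\kappa}+m^\kappa\big)\,\big\|A[w+v_1]-A[w+v_2]\big\|
\end{equation}
for all $n,m\geq1$ and all $v_1,v_2\in\X_{n,m}$ with $\|v_1\|_\infty,\|v_2\|_\infty\leq N$.
\end{Theorem}

No smallness of $v_1$, $v_2$ or $v_1-v_2$ is assumed, and one realization of $w$ serves all $n$, $m$ and $v_j$. If $m$ is bounded by a power of $n$, then the constant in \eqref{eq:main} is $\exp(n^{1/(2d-2)+o(1)})$.

The next theorem shows that this exponent is optimal and that the background is needed. For a set $X$ of potentials, let $\Lip(w,X)$ be the supremum of $\|v_1-v_2\|_\infty/\|A[w+v_1]-A[w+v_2]\|$ over distinct $v_1,v_2\in X$ bounded by $N$.

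\begin{Theorem}\label{T:lower}
Let $w$ be any potential, and let $X$ be any $n$-dimensional linear space of potentials supported in $Q$. The following bounds hold with $c=c(w,d,k,N)>0$.
\begin{itemize}
\item[\rm(i)] $\Lip(w,X)\geq c\exp\big(c\,n^{\frac1{2d-2}}\log n\big)$.
\item[\rm(ii)] If $w$ is real-analytic near $Q$, for example if $w=0$, then $\Lip(w,X)\geq c\exp\big(c\,n^{\frac1d}\big)$.
\item[\rm(iii)] If $w=0$ and $n\leq m$, then $\Lip(0,\X_{n,m})\geq c\,(m/2k)^{n-1}$.
\end{itemize}
\end{Theorem}

Parts (ii) and (iii) are proved by linearization, so they also hold in the Born approximation. Take $d=3$ and a grid with $m$ voxels per side. Without a background, the Lipschitz constant is at most $\delta^{-1}$ only if $m=O(\log\delta^{-1})$. With the background \eqref{def:w}, it is at most $\delta^{-1/2}$ up to $m=(\log\delta^{-1})^{4/3-o(1)}$. For sparse images the gain is larger, and it is present even for $d=2$: in place of the exponential growth in $n$ given by (iii), one has \eqref{eq:main}.

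Theorem~\ref{T:main} also removes the logarithmic instability in some infinite-dimensional classes. For $\sigma>1$, let $\G^\sigma_N$ be the set of potentials $v$ that vanish outside $Q$, are smooth on $Q$, and satisfy $\sup_Q|\partial^\alpha v|\leq N^{|\alpha|+1}|\alpha|^{\sigma|\alpha|}$ for all $\alpha$. This Gevrey class is not quasianalytic. We say that \emph{H\"older stability holds} if, for some $C,\vartheta>0$,
\begin{equation}\label{eq:Holder}
\|v_1-v_2\|_\infty\leq C\,\|A[w+v_1]-A[w+v_2]\|^{\vartheta}\qquad\text{for all }v_1,v_2\in\G_N^\sigma .
\end{equation}

\begin{Theorem}\label{T:Gevrey}
Let $\sigma>1$ and $N>0$.
\begin{itemize}
\item[\rm(i)] Let $\sigma<2-\frac2d$ and $\frac{\sigma d}{2d-2}<\beta<1$, and let $w$ be defined by \eqref{def:w}. Almost surely there is $C$ such that
\[
\|v_1-v_2\|_\infty\leq C\,\delta\,\exp\big((\log\delta^{-1})^\beta\big)
\]
whenever $v_1,v_2\in\G^\sigma_N$, $0<\delta\leq\frac12$ and $\|A[w+v_1]-A[w+v_2]\|\leq\delta$. In particular, \eqref{eq:Holder} holds for every $\vartheta<1$.
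\item[\rm(ii)] If $\sigma\geq2-\frac2d$, then H\"older stability fails for every potential $w$.
\item[\rm(iii)] If $w=0$, then H\"older stability fails for every $\sigma>1$.
\end{itemize}
\end{Theorem}

\begin{Remark}\label{R:DN}
Theorems~\ref{T:main} and \ref{T:Gevrey}(i) carry over to the Gel'fand--Calder\'on problem at any real energy $E_0$. Let $\Omega\Subset B$ be a smooth domain containing $\operatorname{supp}\chi$. Let $\Phi_j$ be the Dirichlet-to-Neumann maps of $-\Delta+\lambda\chi W+v_j-E_0$ in $\Omega$, assuming that they exist. Take $w_0=(k^2-E_0)\mathbf 1_\Omega$. Then \eqref{eq:identity} below and Green's formula give
$\|A[w+v_1]-A[w+v_2]\|\leq C\|\Phi_1-\Phi_2\|_{H^{1/2}\to H^{-1/2}}$.
\end{Remark}

Lipschitz stability for finitely many unknowns goes back to Alessandrini and Vessella \cite{AV}. For $n$ cubical cells in dimension three and Dirichlet-to-Neumann data, the best constant is known to lie between $\exp(cn^{1/5})$ and $\exp(Cn^{4/7})$; see \cite{Rondi,BHQ,BHFS}, and \cite{AS} for other finite-dimensional spaces. The lower bounds rest on the counting argument of Mandache \cite{Mandache}, developed further in \cite{KRS}; see also \cite{KSZ,SJ} for singular value counts. Theorem~\ref{T:lower} and the negative parts of Theorem~\ref{T:Gevrey} are variants of that argument and of the standard example in sparse super-resolution \cite{Donoho}. The new results are the upper bounds. They differ from earlier ones in the following respects.
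\begin{itemize}
\item For $d\geq3$, the exponent in \eqref{eq:main} is smaller than $1/d$. By Theorem~\ref{T:lower}(ii), no estimate valid for all bounded backgrounds can achieve this. To our knowledge, \eqref{eq:main} is the first stability estimate for $d\geq3$ that attains the exponent given by counting the data.
\item We obtain H\"older stability for the whole potential in a non-quasianalytic class. For comparison, Liimatainen, Salo and Trad \cite{LST} prove H\"older stability for low Fourier modes when the Fourier coefficients of $v_1-v_2$ decay like $\exp(-c|p|^{d/2})$, and a sub-H\"older estimate for analytic differences.
\item The background is arbitrarily weak. In particular, no resonances or high contrasts are used, unlike in \cite{AZ,AnS}.
\end{itemize}

Our results also have limitations. The realization $w$ must be known, to an accuracy comparable with that of the data. The constant $C$ is not explicit, and its dependence on $k$ is not studied. We give no inversion formula. Finally, we do not improve the logarithmic estimates on Sobolev balls, which are the setting of \cite{IN2022}.

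The proof does not use complex geometrical optics solutions. For a fixed pair $v_1\neq v_2$, a linear functional of $A[w+v_1]-A[w+v_2]$ is nearly a quadratic polynomial in the high-frequency part of $W$. We show that, for a large space of functionals, the quadratic part has high rank. Hence the two amplitudes are close only with a probability so small that one can sum over a net of all pairs. Summation over a net is familiar from generic embedding theorems \cite{HK}, and the use of high rank to control a system of quadratic forms goes back to Birch \cite{Birch}.

Section~\ref{S:prelim} collects auxiliary facts. In Section~\ref{S:pair} we treat one pair of potentials, assuming the rank estimate of Lemma~\ref{L:rank}. Section~\ref{S:proofs} contains the proofs of the three theorems above, and Section~\ref{S:rank} contains the proof of Lemma~\ref{L:rank}.

\section{Preliminaries}\label{S:prelim}

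Throughout, $C$ and $c$ are positive constants that may change from line to line. They depend only on the fixed parameters and on the a priori bounds for the potentials.

\subsection{Direct scattering}\label{S:direct}

We refer to \cite{CK} for the basic theory. Let $G_V=(I-G_0V)^{-1}G_0$ be the outgoing inverse of $\Delta+k^2-V$, regarded as an operator on $L^2(B)$. It exists for every potential $V$, by Rellich's lemma and unique continuation. It is symmetric for the bilinear pairing, and $G_V(\Delta+k^2-V)F=F$ for $F\in C_c^\infty(B)$. We have $\psi_V=(I+G_VV)e^{ik\theta x}$ in $B$. The resolvent identity gives
\begin{align}
A[V_1]-A[V_2]&=\int_B(V_1-V_2)\,\psi_{V_1}(x,\theta)\,\psi_{V_2}(x,\theta')\,dx,\label{eq:identity}\\
A[V+h]-A[V]&=\sum_{j\geq0}\int_B\psi_V(\cdot,\theta')\,h\,(G_Vh)^j\,\psi_V(\cdot,\theta)\,dx,\label{eq:series}
\end{align}
the latter for small $\|h\|_\infty$.

The norms of $G_V$ are bounded on every bounded set of potentials. Otherwise there are potentials $V_j$ converging weak-$*$ to some $V$, and unit vectors $u_j$, with $u_j-G_0V_ju_j\to0$. Since $G_0$ is compact, a subsequence of $u_j$ converges to a non-zero solution of $u=G_0Vu$, which is impossible. By the Neumann series, $G_V$, $\psi_V$ and $A[V]$ are therefore bounded holomorphic functions of $V$ in a uniform complex $L^\infty$-neighbourhood of such a set. In particular, each derivative of $A$ is bounded on bounded sets of potentials. By elliptic regularity, the bound for $\psi_V$ holds in $L^\infty$ on any fixed ball.

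For $\ell\geq2$, let $Y_1,\dots,Y_\nu$ be a real orthonormal basis of the spherical harmonics of degree at most $\ell$. Thus $\nu\asymp\ell^{d-1}$. Let $\Pi_\ell$ be the orthogonal projection onto the span of the products $Y_i(\theta)Y_j(\theta')$. For $x\in B$, the function $e^{ik\theta x}$ differs from a polynomial of degree $\ell$ in $\theta$ by at most $C\ell^{-\ell/2}$. Hence the formula for $\psi_V$ and \eqref{eq:identity} give
\begin{equation}\label{eq:tail}
\big\|(I-\Pi_\ell)(A[V_1]-A[V_2])\big\|\leq C\ell^{-\ell/2}\|V_1-V_2\|_\infty .
\end{equation}

\subsection{A lower bound for total waves}

Let
\[
u_j^V:=\int_{\Sph}\psi_V(\cdot,\theta)Y_j(\theta)\,d\theta,\qquad u^V[f]:=\sum_{j=1}^\nu f_j\,u^V_j,\quad f\in\C^\nu .
\]
The following is a standard form of quantitative unique continuation.

\begin{Lemma}\label{L:ucp}
For $x_*\in Q$ and $0<r\leq\frac12$, we have $\sup_{|x-x_*|<r}|u^V[f]|\geq r^{C\ell\log\ell}|f|$.
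\end{Lemma}

\begin{proof}
Let $|f|=1$ and $u=u^V[f]$. For a spherical harmonic $Y$ of degree $j$,
\[
\int_{\Sph}e^{ik\theta x}Y(\theta)\,d\theta=(2\pi)^{d/2}\,i^j\,(k|x|)^{1-d/2}J_{j+d/2-1}(k|x|)\,Y(x/|x|).
\]
Orthogonality and the power series of the Bessel function give $\|u^0[f]\|_{L^2(B)}\geq\ell^{-C\ell}$. Since $u^0[f]=u-G_0Vu$, we also have $\|u\|_{L^2(B)}\geq\ell^{-C\ell}$.

Move the origin to $x_*$. If $\tau-\frac12$ is a positive integer and $F\in H^2$ has compact support in $\R^d\setminus\{0\}$, then
\[
\tau\,\big\||x|^{-\tau-d/2}F\big\|_{L^2}\leq2\,\big\||x|^{2-\tau-d/2}\Delta F\big\|_{L^2}.
\]
This follows from Plancherel's theorem in $\log|x|$, because $|x|^2\Delta$ multiplies $|x|^{\tau+it}Y$ by $(\tau+it-j)(\tau+it+j+d-2)$. Apply this inequality to $F=\zeta u$, where $\zeta$ is a cutoff equal to $1$ for $r/2\leq|x|\leq4r_0$ and supported in $r/4\leq|x|\leq5r_0$. For $\tau\geq C$ the term containing $V-k^2$ is absorbed. Caccioppoli's inequality then yields
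\[
\|u\|_{L^2(|x|<2r_0)}\leq C(8r_0/r)^{\tau+d/2}\|u\|_{L^2(|x|<r)}+C\,2^{-\tau}.
\]
The left side is at least $\ell^{-C\ell}$. It remains to take $\tau$ comparable to a large multiple of $\ell\log\ell$.
\end{proof}

\subsection{Gaussian vectors}

For a real $2\pi$-periodic function $\phi$ with Fourier coefficients $\hat\phi(p)$, let $\|\phi\|_*^2:=\sum_pe^{2\omega(|p|)}|\hat\phi(p)|^2$.

\begin{Lemma}\label{L:split}
If $\sum_{j=1}^M\|\phi_j\|_*^2\leq1$, then, on an extension of the probability space, $W=W'+\sum_jg_j\phi_j$, where $g$ is a standard Gaussian vector in $\R^M$ independent of $W'$.
\end{Lemma}

\begin{proof}
Let $\gamma$ be the sequence of all the variables $\gamma_p,\gamma'_p$. Each $\phi_j$ has an expansion of the same form as $W$, with a coefficient sequence of norm $\|\phi_j\|_*$ in place of $\gamma$. The matrix $T$ with these columns has norm at most $1$. Take an independent standard Gaussian vector $g'$ in $\R^M$ and put $g:=T^*\gamma+(I-T^*T)^{1/2}g'$. Then $g$ is standard, and it is uncorrelated with $\gamma-Tg$. Being jointly Gaussian, $g$ and $\gamma-Tg$ are independent.
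\end{proof}

\begin{Lemma}\label{L:ball}
Let $F:\R^M\to\R^{s}$ be a polynomial map of degree at most $2$, and let $0<\rho\leq t$. Suppose that, for every unit vector $a\in\R^s$, the matrix of the quadratic part of $a\cdot F$ has at least $2s$ eigenvalues of modulus at least $t$. Then, for a standard Gaussian vector $g$,
\[
\Prob\big(|F(g)|\leq\rho\big)\leq4(\rho/t)^{s/2}.
\]
\end{Lemma}

\begin{proof}
For a standard Gaussian variable $g_1$ and real $\mu,\mu'$, we have $|\mathbb E\,e^{i(\mu g_1^2+\mu'g_1)}|\leq(1+4\mu^2)^{-1/4}$. Let $a$ be a standard Gaussian vector in $\R^s$, independent of $g$. Diagonalizing the quadratic part of $a\cdot F$, we obtain
\[
\Prob(|F(g)|\leq\rho)\leq e^{1/2}\,\mathbb E\,e^{-|F(g)|^2/2\rho^2}=e^{1/2}\,\mathbb E_a\mathbb E_g\,e^{ia\cdot F(g)/\rho}\leq e^{1/2}\,\mathbb E_a\min\{1,(t|a|/\rho)^{-s}\}.
\]
Put $r=(\rho/t)^{1/2}$. The event $|a|\leq r$ has probability at most $r^s$, and outside this event the minimum is at most $r^s$.
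\end{proof}

\section{Estimate for one pair of potentials}\label{S:pair}

Let
\[
S(W):=\sum_pe^{-\omega(|p|)/2}\big(|\gamma_p|+|\gamma'_p|\big).
\]
This sum is finite almost surely. In this section and in Section~\ref{S:rank}, we fix $\kappa\in(0,1)$ and $b,N,S\geq1$, and we take $\ell$ sufficiently large in terms of all fixed parameters. Let
\begin{equation}\label{def:scales}
\begin{gathered}
L:=\lceil\ell\log^2\ell\rceil,\qquad J:=\lceil\ell\log^3\ell\rceil,\qquad K:=3J,\\
\Lambda:=\exp\exp\sqrt{(1+\kappa)\log\ell},\qquad\eta:=\exp(-\ell^{1+2\kappa}).
\end{gathered}
\end{equation}
Note that $\log\Lambda=\ell^{o(1)}$ and that $\log\Lambda$ grows faster than any power of $\log\ell$. Besides, $\omega(\Lambda^3)=\ell^{1+\kappa+o(1)}$, and $\omega(t)/\log t\geq\ell^{1+\kappa-o(1)}$ for $t\geq\Lambda$. Therefore,
\begin{equation}\label{eq:scales}
\Lambda^{K}=\eta^{-o(1)},\qquad e^{\omega(\Lambda^3)}=\eta^{-o(1)},\qquad t^Ke^{-\omega(t)/2}\leq1\quad\text{for }t\geq\Lambda .
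\end{equation}

\begin{Theorem}\label{T:pair}
Let $m\leq\ell^b$ and $0<\eps\leq2N$. Let $v,q\in\bigcup_n\X_{n,m}$ satisfy $\|v\|_\infty\leq N$ and $\|q\|_\infty=1$. Put
\[
\Psi(v,q,\eps):=\eps^{-1}\,\Pi_\ell\big(A[w+v+\eps q]-A[w+v]\big).
\]
Then, for all $\ell\geq\ell_0$, where $\ell_0$ does not depend on $m,v,q,\eps$,
\[
\Prob\Big(S(W)\leq S,\ \ \|\Psi(v,q,\eps)\|\leq\eta^{5/2}\Big)\leq\eta^{\nu^2/24}.
\]
\end{Theorem}

To prove this, we work on a small ball where $q$ is large. On each cell of the grid with step $1/m$, the functions $v$ and $q$ are polynomials of degree at most $m$. By Markov's inequality, a partial derivative increases the maximum of such a polynomial over the cell by a factor of at most $2m^3$, and $m^3=o(\Lambda)$. Hence there is a ball $\{|x-x_0|\leq3/\Lambda\}$, lying inside one cell, on which $|q|\geq\frac12$. On this ball we use the variable
\[
y:=\Lambda(x-x_0),\qquad|y|\leq3 .
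\]
There $|\partial_y^\alpha q|\leq1$ and $|\partial_y^\alpha v|\leq N$ for all $\alpha$.

We call a potential $V$ \emph{admissible} if $\|V\|_\infty\leq N_1$, $V$ is smooth for $|y|<3$, and $|\partial_y^\alpha V|\leq N_1$ there for $|\alpha|\leq K$. Here $N_1$ is a constant, independent of $\ell$, to be chosen below.

Fix a real function $\varphi(y)$ with compact support in $|y|<2$, equal to $1$ for $|y|\leq1$, and such that $|\partial^\alpha\varphi|\leq C^{|\alpha|+1}|\alpha|^{2|\alpha|}$ for all $\alpha$. Put
\[
\varphi_\xi:=\varphi(y)\,e^{i\xi y},\qquad\xi\in\R^d .
\]
Let $\phi_1,\dots,\phi_M$ be the list of the real and imaginary parts of $\varphi_\xi$ for $\xi\in\Z^d\cap[0,3\Lambda]^d$. Thus $M\leq C\Lambda^d$.

For a complex symmetric $\nu\times\nu$ matrix $\Gamma$, with Hilbert--Schmidt norm $|\Gamma|$, let
\begin{align*}
\langle\Gamma,A\rangle&:=\sum_{i,j}\Gamma_{ij}\iint A(\theta,\theta')\,Y_i(\theta)Y_j(\theta')\,d\theta\,d\theta',\\
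\B_{V}(\phi,\phi')&:=\sum_{i,j}\Gamma_{ij}\int_B\phi\,u_i^V\;G_V\big(\phi'\,u_j^V\big)\,dx .
\end{align*}
The form $\B_V$ is symmetric. By \eqref{eq:series}, the term of $\langle\Gamma,A[V+h]\rangle$ that is quadratic in $h$ equals $\B_V(h,h)$. Let $\M_\Gamma$ be the real symmetric $M\times M$ matrix with entries
\begin{equation}\label{def:M}
\eps^{-1}\Re\big(\B_{V+\eps q}-\B_V\big)(\phi_i,\phi_j).
\end{equation}

\begin{Lemma}\label{L:rank}
Let $V$ be admissible. There is a real linear space $Z$ of complex symmetric $\nu\times\nu$ matrices, of dimension $\lceil\nu^2/4\rceil$, with the following property. For every $\Gamma\in Z$ with $|\Gamma|=1$, the matrix $\M_\Gamma$ has at least $2\nu^2$ eigenvalues of modulus at least $\Lambda^{-J}$.
\end{Lemma}

This lemma is proved in Section~\ref{S:rank}.

\begin{proof}[Proof of Theorem~\ref{T:pair}]
Regard $\phi_j$ as $2\pi$-periodic functions of $x$. Since $|\hat\varphi(\zeta)|\leq Ce^{-c|\zeta|^{1/2}}$, their Fourier coefficients are $O(e^{-c|p|^{1/3}})$ for $|p|>\Lambda^3$. Using Parseval's identity for $|p|\leq\Lambda^3$, we get $\|\phi_j\|_*\leq Ce^{\omega(\Lambda^3)}$. By \eqref{eq:scales}, Lemma~\ref{L:split} applies to the functions $\eta\phi_j/\lambda$. Multiplication by $\chi$ turns the periodic functions back into the original $\phi_j$. Consequently,
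\[
w+v=V+h,\qquad h=\eta\sum_{j=1}^Mg_j\phi_j,
\]
where the random potential $V$ is independent of the standard Gaussian vector $g$. Since $\mathbb E\,e^{|g|^2/4}=2^{M/2}$ and $M=\eta^{-o(1)}$,
\begin{equation}\label{eq:g}
\Prob\big(|g|>\eta^{-1/10}\big)\leq\exp\big(-\tfrac15\eta^{-1/5}\big)\leq\tfrac12\eta^{\nu^2}.
\end{equation}

Suppose that $S(W)\leq S$ and $|g|\leq\eta^{-1/10}$. For $|\alpha|\leq K$, estimates \eqref{eq:scales} give
\[
|\partial_y^\alpha W|\leq S,\qquad|\partial_y^\alpha h|\leq\eta^{9/10-o(1)}.
\]
Also $|\partial_y^\alpha w_0|\leq C(CK/\Lambda)^{|\alpha|}\leq C$ for $|y|<3$, by analyticity. Hence $V$ is admissible for a suitable constant $N_1$.

Now condition on an admissible $V$. Let $\Gamma_1,\dots,\Gamma_s$, where $s=\lceil\nu^2/4\rceil$, be an orthonormal basis of the space $Z$ from Lemma~\ref{L:rank}. The vector $(\Re\langle\Gamma_i,\Psi\rangle)_{i\leq s}$ has length at most $\|\Psi\|$. Let $F(g)$ be its Taylor polynomial of order $2$ in $g$. The fourth derivative of $A$ is bounded, so for $|g|\leq\eta^{-1/10}$ the Taylor remainder is at most $C\|h\|_\infty^3\leq\eta^{5/2}$, uniformly in $\eps$. Thus $\|\Psi\|\leq\eta^{5/2}$ implies $|F(g)|\leq2\eta^{5/2}$.

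The quadratic part of $a\cdot F$ has the matrix $\eta^2\M_\Gamma$ with $\Gamma=\sum a_i\Gamma_i$. We apply Lemma~\ref{L:ball} with $t=\eta^{21/10}\leq\eta^2\Lambda^{-J}$ and obtain
\[
\Prob\big(|F(g)|\leq2\eta^{5/2}\,\big|\,V\big)\leq4\big(2\eta^{2/5}\big)^{s/2}\leq\tfrac12\eta^{s/6}.
\]
Together with \eqref{eq:g}, this proves the theorem.
\end{proof}

\section{Stability and instability}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:main}}

Fix $\kappa,b,N,S$ as in Section~\ref{S:pair}. Given $n$, let $\ell=\ell(n)$ be the least integer for which $\nu^2/24\geq21n$. Then $\ell\asymp n^{1/(2d-2)}$.

Let $m\leq\ell^b$. Any $v_1,v_2\in\X_{n,m}$ lie in a space $X$ spanned by at most $2n$ of the functions \eqref{def:atoms}. There are at most $(m+1)^{6dn}$ such spaces. For each of them, choose $\eta^3$-nets in the three sets
\[
\{v\in X:\|v\|_\infty\leq N\},\qquad\{q\in X:\|q\|_\infty=1\},\qquad(0,2N].
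\]
The product of these nets can be taken to have at most $(C\eta^{-3})^{4n+1}$ points. Summing over $X$ and $m$, we get at most $\eta^{-20n}$ triples $(v,q,\eps)$ when $n$ is large. By Theorem~\ref{T:pair}, the probability that $S(W)\leq S$ and $\|\Psi\|\leq\eta^{5/2}$ for at least one of these triples is at most $\eta^n$. This bound is summable in $n$.

Let $A'$ denote the derivative of $A$. The formula
\[
\Psi(v,q,\eps)=\Pi_\ell\int_0^1A'[w+v+t\eps q]\,q\,dt
\]
shows that $\Psi$ is Lipschitz in $(v,q,\eps)$, with a constant independent of $n$ when $S(W)\leq S$. By the Borel--Cantelli lemma, almost surely on the event $S(W)\leq S$ there is $n_0$ with the following property. If $n\geq n_0$ and $m\leq\ell^b$, then $\|\Psi\|\geq\eta^{5/2}-C\eta^3\geq\eta^3$ for all triples in the three sets, and not only for those in the nets. Taking $v=v_2$ and $\eps q=v_1-v_2$, we obtain
\begin{equation}\label{eq:finite}
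\|v_1-v_2\|_\infty\leq\exp\big(3\ell^{1+2\kappa}\big)\,\big\|\Pi_\ell\big(A[w+v_1]-A[w+v_2]\big)\big\| .
\end{equation}

For arbitrary $n$ and $m$, let $n'\geq\max\{n,n_0\}$ be the least integer with $\ell(n')^b\geq m$. Then $\X_{n,m}\subset\X_{n',m}$, and
\[
\ell(n')\leq C\big(n^{\frac1{2d-2}}+m^{\frac1b}+\ell(n_0)\big).
\]
We apply \eqref{eq:finite} with $n'$ in place of $n$. Letting $\kappa^{-1},b,N,S$ run through the integers greater than $1$, we arrive at \eqref{eq:main}. \qed

\begin{Remark}
Estimate \eqref{eq:finite} involves only $\nu=O(n^{1/2})$ incident waves and $\nu^2=O(n)$ scalar measurements. These measurements are fixed in advance and do not depend on $w$.
\end{Remark}

\subsection{Proof of Theorem \ref{T:lower}}

Since $A$ is Lipschitz on bounded sets, it suffices to prove (i) and (ii) for large $n$.

(i) Take the largest $\ell$ with $2\nu^2<n$, and let $0<t\leq N$. The map $v\mapsto\Pi_\ell(A[w+v]-A[w-v])$ is odd and continuous on the sphere $\{v\in X:\|v\|_\infty=t\}$. Its values lie in a real space of dimension $2\nu^2$. By the Borsuk--Ulam theorem it has a zero. For this $v$, estimate \eqref{eq:tail} gives
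\begin{equation}\label{eq:BU}
\|v\|_\infty=t,\qquad\|A[w+v]-A[w-v]\|\leq Ct\exp\big(-c\,n^{\frac1{2d-2}}\log n\big).
\end{equation}

(ii) By analytic regularity for elliptic equations, the products $\psi_w(\cdot,\theta)\psi_w(\cdot,\theta')$ satisfy $|\partial^\alpha(\cdot)|\leq C^{|\alpha|+1}\alpha!$ on $Q$, uniformly in $\theta,\theta'$. On a sufficiently fine fixed grid, they are approximated within $Ce^{-j}$ by piecewise polynomials of degree less than $j$. These form a space of dimension at most $Cj^d$. If $Cj^d<n$, then some non-zero $v\in X$ is orthogonal to this space, and $\|A'[w]v\|\leq Ce^{-j}\|v\|_\infty$ by \eqref{eq:series}. Take $j\asymp n^{1/d}$, compare $tv$ with $0$, and let $t\to0$.

(iii) Let $I_0,\dots,I_{n-1}$ be consecutive voxels along the first axis, and let $v=\sum_j(-1)^j\binom{n-1}j\mathbf 1_{I_j}$. Then $\|v\|_\infty\geq1$. With $p=k(\theta+\theta')$, we have
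\[
|A'[0]v|\leq|1-e^{ip_1/m}|^{n-1}\leq(2k/m)^{n-1}.
\]
We conclude as in (ii). \qed

\subsection{Proof of Theorem \ref{T:Gevrey}}

(i) Let $R=\lceil\log\delta^{-1}\rceil$ and $m'=\lceil e^2dNR^{\sigma-1}\rceil$. Divide $Q$ into cubes of side $1/m'$. On each cube, replace $v_j$ by its Taylor polynomial of degree $R-1$. The resulting function $\tilde v_j$ satisfies
\[
\|v_j-\tilde v_j\|_\infty\leq N\big(edNR^{\sigma-1}/m'\big)^R\leq Ne^{-R}\leq N\delta .
\]
It belongs to $\X_{n,m}$ with $m=m'R\leq CR^\sigma$ and $n=m^d$. The amplitudes of $w+\tilde v_1$ and $w+\tilde v_2$ differ by at most $C\delta$. Theorem~\ref{T:main} gives
\[
\|v_1-v_2\|_\infty\leq C\delta\exp\big(CR^{\frac{\sigma d}{2d-2}+\sigma d\kappa}\big).
\]
It remains to take $\kappa$ small.

(ii) Let $X$ consist of the restrictions to $Q$ of the real $1$-periodic trigonometric polynomials of degree at most $R$ in each variable. By Bernstein's inequality, $\|\partial^\alpha v\|_\infty\leq(2\pi R)^{|\alpha|}\|v\|_\infty$ on $Q$ for $v\in X$. Hence $v\in\G_N^\sigma$ if $\|v\|_\infty=t:=N\exp(-CR^{1/\sigma})$ with $C$ large. By \eqref{eq:BU}, there is such a $v$ with
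\[
\|A[w+v]-A[w-v]\|\leq C\exp\big(-cR^{\frac d{2d-2}}\log R\big).
\]
Since $\frac d{2d-2}\geq\frac1\sigma$, the right side decays faster than any power of $t$ as $R\to\infty$.

(iii) Translation of a potential multiplies its amplitude by a fixed unimodular factor. So we may assume that $Q$ is centred at the origin. Take $\sigma'\in(1,\sigma)$ and a radial cutoff $0\leq\zeta\leq1$ of Gevrey order $\sigma'$, supported in $Q$ and equal to $1$ for $|x|\leq\frac14$. Consider the functions $v=\zeta(x)\,T(|x|^2)$, where $T$ is a real trigonometric polynomial of period $\frac1{16}$ and degree at most $R$. They form a space of dimension $2R+1$, and $\|v\|_\infty=\|T\|_\infty$. The Cauchy estimates and the Leibniz rule give
\[
\|\partial^\alpha v\|_\infty\leq C^{|\alpha|+1}\big(R+|\alpha|^{\sigma'}\big)^{|\alpha|}\|v\|_\infty .
\]
Hence $v\in\G^\sigma_N$ if $\|v\|_\infty=t:=c\exp(-CR^{1/\sigma})$.

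For radial $v$, the amplitude is a function of $\theta\cdot\theta'$, so $\Pi_\ell A[v]$ is determined by $\ell+1$ complex numbers. The Borsuk--Ulam theorem and \eqref{eq:tail}, with $\ell=R-1$, give a function $v$ of norm $t$ such that $\|A[v]-A[-v]\|\leq C\ell^{-\ell/2}$. This again decays faster than any power of $t$. \qed

\section{Proof of Lemma \ref{L:rank}}\label{S:rank}

In this section, $E$ stands for a quantity of the form $\exp(\ell(\log\ell)^C)$, where $C$ may change from line to line. Factors such as $K^{CK}$ can be absorbed in $E$. By \eqref{def:scales},
\begin{equation}\label{eq:E}
E=\Lambda^{o(\ell)},\qquad\ell\log\ell=o(L),\qquad L=o(J).
\end{equation}
All derivatives are taken in the variable $y$. We use the norms
\[
|F|_{j,r}:=\sum_{|\alpha|\leq j}\frac1{\alpha!}\sup_{|y|<r}|\partial^\alpha F|.
\]
They satisfy $|FF'|_{j,r}\leq|F|_{j,r}|F'|_{j,r}$ and $|\partial_iF|_{j,r}\leq(j+1)|F|_{j+1,r}$. The same holds for formal Taylor series at a point, with the supremum replaced by the value at that point. Homogeneous polynomials are measured in the norm of $L^2(\Sph)$, denoted by $\|\cdot\|$. In degrees $O(K)$, this norm, the maximum on $\Sph$, and the sum of the moduli of the coefficients agree up to a factor $E$.

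Let $z$ range over a small fixed complex neighbourhood of $[0,2N]$, so that the bounds of Section~\ref{S:direct} hold for $V+zq$. Put
\[
U_z:=\Lambda^{-2}(V+zq-k^2),\qquad P_z:=\Delta_y-U_z,\qquad u_z[f]:=u^{V+zq}[f].
\]
Then $|U_z|_{K,3}\leq1$ and $P_zu_z[f]=0$. If a function of $z$ is holomorphic and bounded in this neighbourhood, then the Cauchy estimate bounds its difference quotient between $0$ and $\eps$, uniformly in $\eps$.

For $P=\Delta_y-U$ and a function $h$, define $s_j=s_j[U,h](y,\xi)$ by
\begin{equation}\label{def:s}
s_{-1}=0,\qquad s_0=h,\qquad s_j=Ds_{j-1}-|\xi|^2Ps_{j-2},\qquad D:=2\xi\cdot\nabla_y .
\end{equation}
These functions will give the symbol of the Green operator. Each $s_j$ is a homogeneous polynomial of degree $j$ in $\xi$. If $|U|_{K,r}\leq C$, then induction gives
\begin{equation}\label{eq:s-bound}
|s_j(\cdot,\xi)|_{K-j,r}\leq(CK^2|\xi|)^j\,|h|_{K,r},\qquad j\leq K .
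\end{equation}

We need two more lemmas. In both, $|y_*|\leq\frac12$, and $h_{(j)}$ denotes the homogeneous part of degree $j$ of the Taylor series of $h$ at $y_*$.

\begin{Lemma}\label{L:waves}
For all $f\in\C^\nu$, we have $|u_z[f]|_{K,2}\leq E|f|$, and
\[
\sup_{|y|\leq1/2}|u_0[f]|\geq\Lambda^{-L}|f|,\qquad\max_{j\leq L-2}\|u_0[f]_{(j)}\|\geq\Lambda^{-L}|f| .
\]
\end{Lemma}

\begin{proof}
Let $u=u_z[f]$. Apply the interior gradient estimate on balls of radius $1/K$ to the equations $\Delta\partial^\alpha u=\partial^\alpha(U_zu)$. This gives $|u|_{j+1,r-1/K}\leq CK|u|_{j,r}$ for $j<K$ and $r\leq3$. Since $|u|_{0,3}\leq C|f|$, the upper bound follows in $K$ steps.

By Lemma~\ref{L:ucp} with $r=\Lambda^{-2}$, the maximum of $|u_0[f]|$ over $|y-y_*|\leq\Lambda^{-1}$ is at least $\Lambda^{-C\ell\log\ell}|f|$. On this ball, $u_0[f]$ differs from its Taylor polynomial of degree $L-2$ by at most $E\Lambda^{1-L}|f|$. Both lower bounds now follow from \eqref{eq:E}.
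\end{proof}

The second lemma is a quantitative form of the fact that $P_0$ and $P_\eps$ have no common non-zero solution where $q\neq0$.

\begin{Lemma}\label{L:jets}
Consider the space of pairs $(h,h')$ of solutions of $P_0h=0$ and $P_\eps h'=0$ near $y_*$. There are at most $\nu/8$ linear functionals on this space such that, whenever they all vanish,
\[
\max_{j\leq L}\big\|s_j[U_\eps,h'](y_*,\cdot)-s_j[U_0,h](y_*,\cdot)\big\|\geq\frac{\eps}{\Lambda^2E}\,\max_{j\leq L-2}\|h_{(j)}\| .
\]
\end{Lemma}

\begin{proof}
Move the origin to $y_*$. The statement involves only Taylor coefficients of order at most $L$. So we replace $U_0$ and $q$ by their Taylor polynomials of degree $L$ and work with formal power series. Let $U=U_0+\zeta q$ with $|\zeta|\leq1$, and let $P=\Delta-U$. The value $\zeta=t:=\Lambda^{-2}\eps\leq\frac12$ corresponds to $U_\eps$.

Let $\calH_j$ be the space of homogeneous harmonic polynomials of degree $j$, with $\calH_j=\{0\}$ for $j<0$. The spaces $|y|^{2i}\calH_{j-2i}$ form an orthogonal decomposition of the homogeneous polynomials of degree $j$, and
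\begin{equation}\label{eq:Fischer}
\Delta\big(|y|^{2i}p\big)=2i(2i+2l+d-2)\,|y|^{2i-2}p\qquad\text{for }p\in\calH_l .
\end{equation}
Hence a formal solution of $Ph=0$ is determined by the components $p_j\in\calH_j$ of the polynomials $h_{(j)}$, which can be arbitrary. Namely,
\begin{equation}\label{eq:rec}
h_{(j)}=p_j+\Delta^{-1}(Uh)_{(j-2)},
\end{equation}
where $\Delta^{-1}$ takes values in the multiples of $|y|^2$ and has norm at most $1$. By induction,
\begin{equation}\label{eq:h-bound}
\|h_{(j)}\|\leq C^j\max_{i\leq j}\|p_i\| .
\end{equation}

Next, if $Ph=0$, then $s_j=D^jh+R_jh$, where $R_j$ is a differential operator of order at most $j-3$, and $R_j=0$ for $j\leq2$. This follows from \eqref{def:s} by induction, because $PD^{j-2}h=[D^{j-2},U]h$. Put
\[
T_j(U,p):=\frac{s_j[U,h](0,\cdot)}{2^jj!},\qquad p=(p_0,\dots,p_L),\quad j\leq L .
\]
Then $T_j(U,p)-h_{(j)}$ depends linearly on the $h_{(i)}$ with $i\leq j-3$. Using \eqref{eq:Fischer} and \eqref{eq:rec}, we find that
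\begin{equation}\label{eq:T}
T_j(U,p)=p_j+\frac{U(0)}{2(2j+d-4)}\,|\xi|^2p_{j-2}+\big(\text{terms linear in }p_i,\ i\leq j-3\big),
\end{equation}
where the second term is absent for $j<2$. By \eqref{eq:s-bound} and \eqref{eq:h-bound}, we have $\|T_j(U,p)\|\leq E|p|$ for all $|\zeta|\leq1$.

Let $p$ be the parameters of $h$, and write the parameters of $h'$ as $p+tp'$. Consider
\[
\Phi_j:=t^{-1}\big(T_j(U_0+tq,\,p+tp')-T_j(U_0,p)\big).
\]
The Cauchy estimate in $\zeta$ gives $\|\Phi_j\|\leq E|(p,p')|$. By \eqref{eq:T},
\[
\Phi_j=p'_j+\frac{q(0)}{2(2j+d-4)}\,|\xi|^2p_{j-2}+\big(\text{terms linear in }p'_i,\ p_{i-2},\ i<j\big).
\]
Project $\Phi_j$ orthogonally onto $\calH_j\oplus|\xi|^2\calH_{j-2}$. The projections, for $j\leq L$, are obtained from the vector $(p'_j,p_{j-2})_{j\leq L}$ by a square triangular matrix. In orthonormal bases, this matrix has size $\nu_1\leq CL^{d-1}$ and norm at most $E$. Its diagonal entries have modulus at least $(CL)^{-1}$, since $|q(0)|\geq\frac12$.

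The product of the singular values is thus at least $(CL)^{-\nu_1}$, and each of them is at most $E$. Therefore at most $\nu/8$ singular values are smaller than $(CLE)^{-8\nu_1/\nu}$. Since $\nu_1/\nu\leq C(\log\ell)^{2d-2}$, this number is again of the form $E^{-1}$. We require $(p'_j,p_{j-2})_{j\leq L}$ to be orthogonal to the corresponding singular vectors. Then $\max_{j\leq L}\|\Phi_j\|\geq E^{-1}\max_{j\leq L-2}\|p_j\|$, and \eqref{eq:h-bound} completes the proof.
\end{proof}

We now prove Lemma~\ref{L:rank}. Let
\begin{gather*}
H_z(y,y'):=\sum_{i,l}\Gamma_{il}\,u_i^{V+zq}(y)\,u_l^{V+zq}(y'),\\
a_j^z(y,\xi):=\varphi(y)\,s_j\big[U_z,\varphi H_z(y,\cdot)\big](y,\xi),\qquad a_j:=\eps^{-1}(a_j^\eps-a_j^0).
\end{gather*}
The functions $a_j$ depend linearly on $\Gamma$ and have compact support in $|y|<2$. Lemma~\ref{L:waves}, estimate \eqref{eq:s-bound} and the Cauchy estimate in $z$ give
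\begin{equation}\label{eq:a-bound}
|a_j(\cdot,\xi)|_{J,2}\leq E\,|\xi|^j\,|\Gamma|,\qquad j\leq J .
\end{equation}

\medskip\noindent\emph{Step 1. Choice of $Z$.}
By Lemma~\ref{L:waves}, the functions $u_i^V$ are linearly independent on the ball $|y|\leq\frac12$. Choose points $y_1,\dots,y_\nu$ in this ball that maximize $|\det(u^V_i(y_\mu))|$. By Cramer's rule and Lemma~\ref{L:waves},
\[
\sum_{\mu=1}^\nu|u_0[f](y_\mu)|\geq\sup_{|y|\leq1/2}|u_0[f]|\geq\Lambda^{-L}|f| .
\]
Write $H_0(y_\mu,\cdot)=u_0[f_\mu]$. Applying the last inequality to a column of $\Gamma$ of largest norm, we get $\max_\mu|f_\mu|\geq\nu^{-2}\Lambda^{-L}|\Gamma|$.

At each point $y_\mu$, apply Lemma~\ref{L:jets} to $h=H_0(y_\mu,\cdot)$ and $h'=H_\eps(y_\mu,\cdot)$. This imposes at most $\nu^2/8$ linear conditions on $\Gamma$ in total. They define a complex space $Z_1$ of symmetric matrices with $\dim_\C Z_1\geq\nu^2/4$. Since $\varphi=1$ near $y_\mu$, Lemmas~\ref{L:waves} and \ref{L:jets}, together with \eqref{eq:E}, give
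\[
\max_{\mu\leq\nu,\ j\leq L}\|a_j(y_\mu,\cdot)\|\geq\Lambda^{-3L}|\Gamma|,\qquad\Gamma\in Z_1 .
\]

Consider the real-linear map $\mathcal R\Gamma:=(\Re a_j(y_\mu,\cdot))_{\mu\leq\nu,\,j\leq L}$ on $Z_1$. We have
\[
\|\mathcal R\Gamma\|^2+\|\mathcal R(i\Gamma)\|^2\geq\Lambda^{-6L}|\Gamma|^2 .
\]
Let $Z_-$ be the real span of the singular vectors of $\mathcal R$ with singular values below $\frac12\Lambda^{-3L}$. Then $Z_-\cap iZ_-=\{0\}$, so $\dim_\R Z_-\leq\dim_\C Z_1$. Hence the orthogonal complement of $Z_-$ in $Z_1$ contains a real subspace $Z$ of dimension $\lceil\nu^2/4\rceil$.

From now on, $\Gamma\in Z$ and $|\Gamma|=1$. By construction,
\begin{equation}\label{eq:signal}
\|\Re a_j(y_\mu,\cdot)\|\geq\Lambda^{-4L}\qquad\text{for some }\mu\leq\nu\text{ and }j\leq L .
\end{equation}

\medskip\noindent\emph{Step 2. The symbol of $\M_\Gamma$.}
Let $\xi\in\R^d$ with $|\xi|\geq\Lambda$, and let $F=\varphi\,u_l^{V+zq}$. Put
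\[
F^\sharp:=-e^{i\xi y}\sum_{j=0}^Ji^j|\xi|^{-2j-2}s_j[U_z,F].
\]
We have $e^{-i\xi y}P_ze^{i\xi y}=P_z+iD-|\xi|^2$. By \eqref{def:s}, the sum for $P_zF^\sharp$ telescopes:
\[
e^{-i\xi y}P_zF^\sharp=F-i^{J+1}|\xi|^{-2J-2}\big(s_{J+1}-iP_zs_J\big)=F+O(E\Lambda^{-J}).
\]
The function $F^\sharp$ has compact support, and $\Delta_x+k^2-V-zq=\Lambda^2P_z$. Therefore
\[
G_{V+zq}\big(e^{i\xi y}F\big)=\Lambda^{-2}F^\sharp+O(E\Lambda^{-J})\qquad\text{in }L^2(B).
\]
For any real $\xi'$, it follows that
\[
\B_{V+zq}(\varphi_{-\xi'},\varphi_\xi)=-\Lambda^{-d-2}\int e^{i(\xi-\xi')y}\sum_{j=0}^Ji^j|\xi|^{-2j-2}a_j^z(y,\xi)\,dy+O(E\Lambda^{-J}).
\]
The error term is holomorphic in $z$. Hence the same formula holds for $\B:=\eps^{-1}(\B_{V+\eps q}-\B_V)$, with $a_j$ in place of $a_j^z$.

The complex-bilinear extension of the real form \eqref{def:M} is
\[
\M(\phi,\phi')=\tfrac12\Big(\B(\phi,\phi')+\overline{\B(\bar\phi,\bar\phi')}\Big).
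\]
Since $\overline{i^ja_j(y,-\xi)}=i^j\,\overline{a_j(y,\xi)}$, we obtain
\begin{equation}\label{eq:symbol}
\M(\varphi_{-\xi'},\varphi_\xi)=-\Lambda^{-d-2}\,\hat a(\xi'-\xi,\xi)+O(E\Lambda^{-J}),
\end{equation}
where
\[
a(y,\xi):=\sum_{j=0}^Ji^j|\xi|^{-2j-2}\Re a_j(y,\xi),\qquad\hat a(p,\xi):=\int e^{-ipy}a(y,\xi)\,dy .
\]
Integration by parts and \eqref{eq:a-bound} give
\begin{equation}\label{eq:decay}
|\hat a(p,\xi)|\leq E\,(1+|p|)^{-J},\qquad|\xi|\geq\Lambda .
\end{equation}

\medskip\noindent\emph{Step 3. A large, almost diagonal submatrix.}
Take $\mu$ as in \eqref{eq:signal}. The function
\[
\Lambda^2|\zeta|^{2J+2}a(y_\mu,\Lambda\zeta)=\sum_{j=0}^Ji^j\Lambda^{-j}|\zeta|^{2J-2j}\Re a_j(y_\mu,\zeta)
\]
is a polynomial in $\zeta\in\R^d$ of degree at most $2J$. The terms of the sum are its homogeneous parts, of distinct degrees $2J-j$. The coefficients of such a polynomial are at most $C^J$ times its maximum on $[1,2]^d$. Thus \eqref{eq:signal} and \eqref{eq:E} imply that
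\[
\max_{\xi\in[\Lambda,2\Lambda]^d}|a(y_\mu,\xi)|\geq\Lambda^{-6L}.
\]
Expand $a(\cdot,\xi)$ in a Fourier series on $[-\pi,\pi]^d$. By \eqref{eq:decay}, the terms with $|p|>\Lambda^{1/2}$ contribute at most $E\Lambda^{-(J-d)/2}=o(\Lambda^{-6L})$. So there is $p\in\Z^d$ with $|p|\leq\Lambda^{1/2}$ such that
\[
\max_{\xi\in[\Lambda,2\Lambda]^d}|\hat a(p,\xi)|\geq\Lambda^{-7L}.
\]

The function $|\xi|^{2J+2}\hat a(p,\xi)$ is a polynomial in $\xi$ of degree at most $2J$. By Markov's inequality, its modulus is at least half of its maximum over $[\Lambda,2\Lambda]^d$ on some subcube of side $c\Lambda/J^2$. On this subcube, $|\hat a(p,\xi)|\geq\Lambda^{-8L}$. Since $\Lambda$ grows faster than any power of $\ell$, the subcube contains $r=2\nu^2$ integer points $\xi_1,\dots,\xi_r$ at mutual distances at least $2\Lambda^{1/2}$. The points $\xi'_i:=\xi_i+p$ also belong to $\Z^d\cap[0,3\Lambda]^d$.

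Consider the $r\times r$ matrix with entries $\M(\varphi_{-\xi'_i},\varphi_{\xi_l})$. By \eqref{eq:symbol}, its diagonal entries have modulus at least $\Lambda^{-9L}$. For $i\neq l$ we have $|\xi_i'-\xi_l|\geq\Lambda^{1/2}$, so by \eqref{eq:decay} the other entries are $O(E\Lambda^{-J/2})$. Hence all its singular values are at least $\frac12\Lambda^{-9L}$.

Finally, $\varphi_{\pm\xi}=\Re\varphi_\xi\pm i\operatorname{Im}\varphi_\xi$. So this matrix has the form $X_1^{\mathsf T}\M_\Gamma X_2$, where each of $X_1,X_2$ has orthogonal columns of length $\sqrt2$. Consequently, $\M_\Gamma$ has at least $2\nu^2$ singular values that are not less than $\frac14\Lambda^{-9L}\geq\Lambda^{-J}$. As $\M_\Gamma$ is real and symmetric, these are the moduli of its eigenvalues. Lemma~\ref{L:rank} is proved. \qed

\end{document}
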